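\documentclass[pra,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact existence boundaries for confined modes in the half-trapped
system of tunnel-coupled wave fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address a pair of linearly coupled Schr\"{o}dinger equations with cubic
terms, in which the harmonic-oscillator (HO) potential acts on one component
only. Thresholds for the existence of its confined modes were previously
estimated by asymptotic and numerical methods. In the linear system, we find
them exactly, for all modes and all values of the coupling constant
$\lambda$, in one and two dimensions (1D and 2D). Contrary to the earlier
conclusion, the ground state (GS) exists at any mismatch $\omega$ between the
components. At $\lambda\leq 1/4$, the dipole mode (DM) exists precisely at
$\omega>1+\sqrt{1/4-4\lambda^{2}}$. At $\lambda>1/4$ in 1D, and at any
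$\lambda>0$ in 2D, there are infinitely many bound states. Their eigenvalues
approach a geometric progression, whose ratio and prefactor are obtained
explicitly. In the 1D system with self-attraction, the GS and DM are proved to
exist at every power and mismatch. Under self-repulsion, the GS, DM, and
fundamental vortices form unique families, which exist if and only if the
respective linear mode does. In 1D, each family ends at a finite power, with
an algebraically localized mode. This power is calculated in the
strong-coupling limit. In 2D, the family with vorticity $S$ extends to
infinite power if and only if $S^{2}\leq 1+4\lambda^{2}$.
\end{abstract}

\maketitle

\section{Introduction}

Linear mixing of a confined wave field with a free one occurs in many
settings. In Bose-Einstein condensates (BECs) \cite{Pit}, it is the principle
of output couplers, which transfer atoms from a trapped internal state to an
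untrapped one \cite{Ballagh}. In optics, it describes tunneling of light
between a narrow guiding core and a broad one. A basic question about such
systems is which modes stay localized when the leakage channel is open.

In the theory of atom lasers, this question was considered for a single
trapped level coupled to the continuum. In one dimension (1D), that model has
a bound mode at any coupling strength \cite{Jeffers,Stewart}, and a mode of
this type was observed in an optical lattice \cite{Krinner}. If all levels of
a harmonic-oscillator (HO) trap are kept, but the coupling acts at a single
point, there is exactly one bound state below the continuum \cite{Pires}.

The \textit{half-trapped} system, with the full HO potential in one component,
a spatially uniform coupling $\lambda$, and cubic nonlinearity, was studied by
Hacker and Malomed \cite{HM}. They sought threshold values of the mismatch
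$\omega$ between the components, above which the ground state (GS) and dipole
mode (DM) exist. For the linear 1D system at small $\lambda$, they reported
\begin{equation}
(\omega_{\rm GS})_{\rm thr}\approx 1/2+3.414\lambda^{2},\qquad
(\omega_{\rm DM})_{\rm thr}\approx 3/2-4\lambda^{2},  \label{old}
\end{equation}
and they estimated $\omega_{\rm thr}\sim-\lambda$ at large $\lambda$. For the
nonlinear system, thresholds were mapped numerically, and the Thomas-Fermi
approximation (TFA) was developed. Special exact bound states in the continuum
were found too, and later extended to a system with an expulsive potential in
the second component \cite{HM2}. To our knowledge, the thresholds have not been
revisited.

Another relevant topic is the attractive inverse-square potential. Above a
critical strength, it causes the fall onto the center \cite{LL,Case} or, if
cut off at small distances, supports a geometric series of levels, as in the
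Efimov effect \cite{Efimov}. Such a series was also derived, by an approximate
mapping, for the two-photon Rabi-Stark model at its critical coupling
\cite{LiChen}. The balance of this potential with cubic repulsion produces
wave functions $\sim 1/r$ \cite{SM,SM2}. These facts bear on the half-trapped
system because the lower eigenvalue of its potential matrix is
$\approx-2\lambda^{2}/r^{2}$ far from the center. This tail is absent in the
single-level and point-coupling models.

This work has two aims. In Section II, we solve the threshold problem for the
linear system, for all modes and all $\lambda$, in 1D and 2D. The solution is
possible because, in momentum space, the problem at the edge of the continuum
is an exactly solvable one. The result confirms the second relation in
Eq.~(\ref{old}), as the beginning of the expansion of a square root, and
corrects the first: the GS has no threshold. Above a critical coupling all
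thresholds disappear, and we derive the asymptotic form of the resulting
infinite spectrum.

Section III deals with the nonlinear system. We prove that self-attraction
removes the thresholds for both the GS and DM. For self-repulsion, we classify
all nodeless modes, determine exactly when their power is bounded, and show
that TFA gives the 1D existence boundary at $\lambda\rightarrow\infty$. All
the results are analytical and pertain to the infinite domain. Section IV
summarizes them.

\section{The linearized half-trapped system}

\subsection{The coupled equations}

In dimension $D=1$ or $2$, with $r$ the distance from the center, the scaled
equations are \cite{HM}
\begin{eqnarray}
iu_{z}+\frac{1}{2}\nabla^{2}u+\lambda v-\frac{1}{2}r^{2}u
+\sigma\left(|u|^{2}+g|v|^{2}\right)u&=&-\omega u,  \notag\\
iv_{z}+\frac{1}{2}\nabla^{2}v+\lambda u
+\sigma\left(|v|^{2}+g|u|^{2}\right)v&=&0.  \label{uv}
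\end{eqnarray}
Here $z$ is the propagation distance (time, in BEC), $\sigma>0$ and $\sigma<0$
correspond to attraction and repulsion, and $g\geq 0$ measures the cross-phase
modulation. We take $\lambda>0$, as its sign is reversed by $v\rightarrow-v$.
The conserved power and Hamiltonian are
\begin{gather}
P=\int\left(|u|^{2}+|v|^{2}\right)d\mathbf{r},\qquad
H=H_{0}-\frac{\sigma}{2}N,\qquad
N=\int\left(|u|^{4}+|v|^{4}+2g|u|^{2}|v|^{2}\right)d\mathbf{r},  \notag\\
H_{0}=\int\left[\frac{1}{2}|\nabla u|^{2}+\frac{1}{2}|\nabla v|^{2}
+\left(\frac{r^{2}}{2}-\omega\right)|u|^{2}
-2\lambda\,\mathrm{Re}(u^{\ast}v)\right]d\mathbf{r}.  \label{H}
\end{gather}
They are defined on the energy space $X$ of pairs $\Psi=(u,v)$ with
square-integrable $u$, $v$, $\nabla u$, $\nabla v$, and $ru$.

Confined modes are stationary solutions belonging to $X$. In 1D they are
$\{u,v\}=\{U(x),V(x)\}e^{-i\mu z}$, with real profiles of a definite parity.
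In 2D they are $\{U(r),V(r)\}e^{-i\mu z+iS\theta}$, with vorticity
$S=0,1,2,\ldots$ We label these symmetry classes by the index
\begin{equation}
\nu=-\frac{1}{2}~~(\text{1D, even}),\qquad
\nu=+\frac{1}{2}~~(\text{1D, odd}),\qquad \nu=S~~(\text{2D}).  \label{nu}
\end{equation}
In the rest of this section $\sigma=0$, and bound states mean modes lying
below the continuum, $\mu<0$. The results of this section also apply, with the
same derivation, to 3D modes with orbital number $l$, for which $\nu=l+1/2$.

\subsection{The reduction to a single equation}

We set $\mu=-\kappa^{2}/2$, with $\kappa>0$, and apply the Fourier transform,
which preserves both the symmetry classes and the HO operator. The second
equation in system (\ref{uv}) becomes algebraic,
$\hat{v}=2\lambda\hat{u}/(k^{2}+\kappa^{2})$. Writing the radial part of
$\hat{u}$ as $k^{(1-D)/2}f(k)$, we obtain from the first equation
\begin{equation}
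h_{\kappa}f\equiv-\frac{1}{2}\frac{d^{2}f}{dk^{2}}
+\left[\frac{\nu^{2}-1/4}{2k^{2}}+\frac{k^{2}+\kappa^{2}}{2}
-\frac{2\lambda^{2}}{k^{2}+\kappa^{2}}\right]f=\omega f,  \label{f}
\end{equation}
with $f\sim k^{\nu+1/2}$ at $k\rightarrow 0$. Equation (\ref{f}) is equivalent
to the linear system. Its potential is that of the nonpolynomial oscillator
\cite{Mitra}.

It is convenient to treat $\omega$, rather than $\mu$, as the eigenvalue.
Being a bounded perturbation of the radial HO, $h_{\kappa}$ has simple
eigenvalues $E_{0}(\kappa)<E_{1}(\kappa)<\ldots\rightarrow\infty$, and the
$n$-th eigenfunction has $n$ zeros at $k>0$. The potential in Eq.~(\ref{f})
strictly increases with $\kappa$. Hence each $E_{n}(\kappa)$ is a continuous,
strictly increasing function, which diverges at $\kappa\rightarrow\infty$.
Thus, equation $E_{n}(\kappa)=\omega$ has a root $\kappa_{n}$ if and only if
\begin{equation}
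\omega>\omega_{n}\equiv\inf_{\kappa>0}E_{n}(\kappa),  \label{thr}
\end{equation}
and the root is unique. The values $\mu_{n}=-\kappa_{n}^{2}/2$ increase with
$n$ and exhaust the bound states of the class.

Note also that the minimum of $H_{0}-\mu P$ with respect to $v$ is the
quadratic form of $h_{\kappa}-\omega$. Therefore, within the class,
\begin{equation}
\min(H_{0}/P)=\mu_{0}<0~~\text{at}~\omega>\omega_{0};\qquad
H_{0}\geq 0~~\text{at}~\omega\leq\omega_{0}.  \label{bottom}
\end{equation}

\subsection{Exact existence thresholds}

According to the min-max principle \cite{RS},
\begin{equation}
E_{n}(\kappa)=\inf_{\dim Y=n+1}\ \max_{0\neq f\in Y}
\frac{\langle f,h_{\kappa}f\rangle}{\langle f,f\rangle},  \label{minmax}
\end{equation}
where $Y$ runs over linear spaces of trial functions. Let $\mathcal{C}$ be the
set of smooth functions with compact support in $0<k<\infty$. They are
admissible in every class. At $\nu>0$ they are dense in the form domain, so
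that it suffices to take $Y\subset\mathcal{C}$. On any fixed
$Y\subset\mathcal{C}$, the quotient in Eq.~(\ref{minmax}) decreases uniformly,
at $\kappa\rightarrow 0$, to that of
\begin{equation}
h_{0}=-\frac{1}{2}\frac{d^{2}}{dk^{2}}
+\frac{\nu^{2}-4\lambda^{2}-1/4}{2k^{2}}+\frac{k^{2}}{2}.  \label{h0}
\end{equation}
Three cases must be distinguished.

\subsubsection{Odd and vortex modes at $2\lambda\leq\nu$}

The infima over $\kappa$ and $Y$ commute. Hence $\omega_{n}$ are the min-max
values of $h_{0}$ on $\mathcal{C}$, i.e., the eigenvalues of its Friedrichs
extension. This is the singular oscillator \cite{LL,Calogero}. Its complete
set of eigenfunctions is $k^{\alpha+1/2}e^{-k^{2}/2}L_{n}^{(\alpha)}(k^{2})$,
where $\alpha=\sqrt{\nu^{2}-4\lambda^{2}}\geq 0$ and $L_{n}^{(\alpha)}$ are
Laguerre polynomials, and the eigenvalues are $2n+1+\alpha$. Thus,
\begin{equation}
\omega_{n}=2n+1+\sqrt{\nu^{2}-4\lambda^{2}},\qquad n=0,1,2,\ldots
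\label{exact}
\end{equation}
In particular, for the DM ($\nu=1/2$, $n=0$),
\begin{equation}
(\omega_{\rm DM})_{\rm thr}=1+\sqrt{1/4-4\lambda^{2}}
=3/2-4\lambda^{2}-16\lambda^{4}-\ldots,\qquad\lambda\leq 1/4.  \label{DM}
\end{equation}
The first two terms reproduce Eq.~(\ref{old}). The DM displayed in Fig.~9 of
Ref.~\cite{HM}, at $\lambda=0.225$ and $\omega=1.4$, lies above the exact
threshold, which is $\approx 1.218$.

\subsubsection{Even modes in 1D at $\lambda\leq 1/4$}

In this class, trial functions need not vanish at $k=0$. The choice
$f=e^{-k^{2}/2}$ gives
\begin{equation}
E_{0}(\kappa)\leq\frac{1+\kappa^{2}}{2}
-\frac{2\sqrt{\pi}\lambda^{2}}{\kappa}e^{\kappa^{2}}\mathrm{erfc}(\kappa),
\label{Gauss}
\end{equation}
which tends to $-\infty$ at $\kappa\rightarrow 0$. Hence \emph{the GS exists
at all $\omega$}.

This also explains the discrepancy with Eq.~(\ref{old}). The last term in
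Eq.~(\ref{Gauss}) is the correction of order $\lambda^{2}$, and it equals
$-2\sqrt{\pi}\lambda^{2}/\kappa+4\lambda^{2}+O(\kappa)$. Its divergent part
comes from a broad pedestal in $V(x)$, of height $\sim\lambda/\kappa$. If
$\mu=0$ is set before the equation for $V$ is solved, as in Ref.~\cite{HM},
the pedestal is lost with the constant of integration, and only a positive
remainder is left. Odd modes have no pedestal.

For $n\geq 1$, the alternation of even and odd levels,
$E_{n}^{\rm even}>E_{n-1}^{\rm odd}$, gives
$\omega_{n}^{\rm even}\geq\omega_{n-1}^{\rm odd}$. To derive the opposite
inequality, take any $n$-dimensional $Y\subset\mathcal{C}$, and add to it a
function $f_{0}$ with $f_{0}(0)=1$, supported so close to $k=0$ that it does
not overlap with $Y$. The quotient for $f_{0}$ tends to $-\infty$ at
$\kappa\rightarrow 0$. Therefore, at small $\kappa$, the maximum over the
enlarged space equals the maximum over $Y$. Taking the infimum over $Y$, we
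obtain $\omega_{n}^{\rm even}\leq\omega_{n-1}^{\rm odd}$, so that
\begin{equation}
\omega_{0}^{\rm even}=-\infty,\qquad
\omega_{n}^{\rm even}=2n-1+\sqrt{1/4-4\lambda^{2}}\quad(n\geq 1).
\label{even}
\end{equation}
A similar pairing of levels, with the lowest one dropping to $-\infty$, is
known for the 1D hydrogen atom \cite{Loudon}. Here it means that excited modes
emerge from the continuum in pairs. The total number of bound states in 1D is
\begin{equation}
1+2\max\left\{0,\left\lceil
\frac{\omega-1-\sqrt{1/4-4\lambda^{2}}}{2}\right\rceil\right\},
\qquad 0<\lambda\leq 1/4,  \label{count}
\end{equation}
where $\lceil\cdot\rceil$ denotes rounding up to an integer.

\subsubsection{The supercritical coupling, $2\lambda>|\nu|$}

We now define
\begin{equation}
s=\sqrt{4\lambda^{2}-\nu^{2}}>0,\qquad\tau=\ln k,\qquad f=k^{1/2}y(\tau).
\label{s}
\end{equation}
For real $f\in\mathcal{C}$, one has
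$2\langle f,h_{0}f\rangle=\int(y^{\prime 2}-s^{2}y^{2}+e^{4\tau}y^{2})d\tau$
and $\langle f,f\rangle=\int e^{2\tau}y^{2}d\tau$. A sufficiently broad bump
$y(\tau)$ makes $\int(y^{\prime 2}-s^{2}y^{2})d\tau$ negative. Shifting it
towards $\tau=-\infty$ then sends the quotient to $-\infty$. With $n+1$
non-overlapping shifted copies in Eq.~(\ref{minmax}), we conclude that
\begin{equation}
\omega_{n}=-\infty~~\text{for all}~n,\qquad\text{if}~2\lambda>|\nu|.
\label{super}
\end{equation}

Thus, at $\lambda>1/4$ the 1D system has infinitely many bound states of each
parity, at any mismatch. The finite threshold $\sim-\lambda$ suggested by the
strong-coupling expansion does not exist. In 2D, the same holds for every
vorticity $S<2\lambda$, hence for $S=0$ at any coupling. In terms of BEC,
$2\lambda$ is the ratio of the Rabi and trap frequencies, and its critical
value in 1D is $1/2$.

\subsection{The geometric spectrum at $2\lambda>|\nu|$}

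Since $E_{n}(\kappa)\rightarrow\infty$ at fixed $\kappa$, the roots
$\kappa_{n}$ tend to zero at $n\rightarrow\infty$. To find them, at fixed
$\lambda$, $\omega$, and $\nu$, we rewrite Eq.~(\ref{f}) in variables
(\ref{s}):
\begin{equation}
y^{\prime\prime}+\left(s^{2}+Q_{\rm in}+Q_{\rm out}\right)y=0,\qquad
Q_{\rm in}=-\frac{4\lambda^{2}\kappa^{2}}{k^{2}+\kappa^{2}},\qquad
Q_{\rm out}=(2\omega-\kappa^{2})k^{2}-k^{4}.  \label{y}
\end{equation}
If $Q_{\rm out}$ is dropped, the regular solution is a hypergeometric function
of $t=k/\kappa$. If, instead, $\kappa=0$ is set, the decaying solution is a
Whittaker function. With the standard connection formulas \cite{DLMF}, they
are
\begin{eqnarray}
y_{\rm in}&=&t^{\nu}\,{}_{2}F_{1}(a,a^{\ast};\nu+1;-t^{2})
=2\,\mathrm{Re}\left[At^{is}\,{}_{2}F_{1}(a^{\ast},-a;1-is;-t^{-2})\right],
\label{yin}\\
y_{\rm out}&=&k^{-1}W_{\omega/2,is/2}(k^{2})
=2e^{-k^{2}/2}\,\mathrm{Re}\left[Bk^{-is}\,{}_{1}F_{1}(b^{\ast};1-is;k^{2})
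\right],  \label{yout}
\end{eqnarray}
\begin{equation}
a=\frac{\nu+is}{2},\quad b=\frac{1-\omega+is}{2},\quad
A=\frac{\Gamma(\nu+1)\Gamma(is)}{\Gamma(a)\Gamma(1+a)},\quad
B=\frac{\Gamma(is)}{\Gamma(b)}.  \label{AB}
\end{equation}

To match them with a controlled error, we introduce the Pr\"{u}fer phase,
$y=\rho\cos\varphi$, $y^{\prime}=-s\rho\sin\varphi$. It obeys
\begin{equation}
\varphi^{\prime}=s+s^{-1}\left(Q_{\rm in}+Q_{\rm out}\right)\cos^{2}\varphi,
\label{phi}
\end{equation}
hence it increases through each zero of $y$. Let $\varphi_{L}$ be the phase of
the regular solution of the full equation (\ref{y}), with
$|\varphi_{L}|<\pi/2$ before its first zero. Let $\varphi_{R}$ be that of the
decaying solution, with $|\varphi_{R}|<\pi/2$ after its last zero. For the
eigenfunction with $n$ zeros, $\varphi_{L}-\varphi_{R}=\pi n$. The phases of
solutions (\ref{yin}) and (\ref{yout}), normalized in the same way, satisfy
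\begin{equation}
\varphi_{\rm in}=s\ln t+\delta_{A}+O(t^{-2})~~(t\rightarrow\infty),\qquad
\varphi_{\rm out}=s\ln k-\delta_{B}+O(k^{2})~~(k\rightarrow 0),
\label{delta}
\end{equation}
where $\delta_{A}$ and $\delta_{B}$ are certain values of $\arg A$ and
$\arg B$.

At $t\leq 1$, the dropped term is $O(\kappa^{2}t^{2})$. The Volterra integral
equation for the regular solution then gives
$\varphi_{L}-\varphi_{\rm in}=O(\kappa^{2})$ at $k=\kappa$. At $k\geq 1$,
operators $h_{\kappa}$ and $h_{0}$ differ by a potential which is uniformly
$O(\kappa^{2})$. Expanding the resolvent on this half-line, with a boundary
condition for which $\omega$ is not an eigenvalue of $h_{0}$, we get
$\varphi_{R}-\varphi_{\rm out}=O(\kappa^{2})$ at $k=1$.

In the remaining interval, $\kappa<k<1$, the integral
$\int(|Q_{\rm in}|+|Q_{\rm out}|)d\tau$ is bounded uniformly in $\kappa$. The
terms dropped for $y_{\rm in}$ have integral $O(\kappa)$ over
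$\kappa<k<\sqrt{\kappa}$, and so do those dropped for $y_{\rm out}$ over
$\sqrt{\kappa}<k<1$. By Gronwall's inequality applied to Eq.~(\ref{phi}), both
phase differences are $O(\kappa)$ at $k=\sqrt{\kappa}$. Evaluating
Eq.~(\ref{delta}) at this point, we obtain
\begin{equation}
\pi n=\delta_{A}+\delta_{B}-s\ln\kappa_{n}+O(\kappa_{n}).  \label{quant}
\end{equation}

It remains to identify the branches. Both $\delta_{A}$ and $\delta_{B}$ are
continuous functions of real parameters $\nu\geq-1/2$, $s>0$, and $\omega$.
Hence it suffices to consider $\nu=0$, $\omega=1$, $s\rightarrow 0$, when
$A,B\rightarrow 1/2$. In this limit, $y_{\rm in}\rightarrow 1$ has no zeros at
$t\leq 2$, and $y_{\rm out}\rightarrow e^{-k^{2}/2}$ has none at $k\geq 1$.
Elsewhere, Eqs.~(\ref{yin}) and (\ref{yout}) show that $y_{\rm in}$ and
$e^{k^{2}/2}y_{\rm out}$ are uniformly close to $\cos(s\ln t)$ and
$\cos(s\ln k)$. So $\varphi_{\rm in}=\pi/2$ at $s\ln t\rightarrow\pi/2$, and
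$\varphi_{\rm out}=-\pi/2$ at $s\ln k\rightarrow-\pi/2$, while beyond these
points the last term in Eq.~(\ref{phi}) is exponentially small in $1/s$. Thus
$\delta_{A},\delta_{B}\rightarrow 0$.

This selects the branch of $\ln\Gamma$ which is analytic in the upper
half-plane and real on the positive axis. With this branch, Eq.~(\ref{quant})
yields the spectrum:
\begin{gather}
\mu_{n}=-\frac{1}{2}\exp\left[\frac{2(\Theta-\pi n)}{s}\right]
\left[1+O\left(e^{-\pi n/s}\right)\right],\qquad n\rightarrow\infty,
\label{tower}\\
\Theta=\mathrm{Im}\left[2\ln\Gamma(is)-\ln\Gamma(a)-\ln\Gamma(1+a)
-\ln\Gamma(b)\right].  \label{Theta}
\end{gather}
The limit ratio of successive levels, $e^{2\pi/s}$, is the one expected for
the potential $-2\lambda^{2}/r^{2}$. For instance, it is $e^{\pi/\lambda}$ for
the 2D modes with $S=0$. The prefactor, which is not determined by the tail of
the potential, is fixed by Eq.~(\ref{Theta}) without any adjustable cutoff.

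\section{The nonlinear half-trapped system}

We now consider \textit{nodeless} modes, with $U,V>0$ at $x>0$ in 1D, or at
$r>0$ in 2D. These are the GSs, DMs, and fundamental vortices. Two standard
facts are used repeatedly.

First, a bounded sequence in $X$ has a subsequence which converges weakly and
almost everywhere. Because of the trap, its $u$ component converges strongly
in $L^{2}$ and $L^{4}$. Hence $\int|u|^{2}d\mathbf{r}$,
$\int|u|^{4}d\mathbf{r}$, and the terms in $H$ proportional to $\lambda$ and
$g$ converge to their values for the limit.

Second, replacing the profiles on the half-line by their absolute values
preserves $P$ and does not increase $H$. A nonzero minimizer with nonnegative
profiles is a nodeless mode. Indeed, neither component can vanish identically
at $\lambda>0$, and both are positive by the strong maximum principle.

Stability is understood below as orbital stability in $X$, for solutions
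conserving $H$ and $P$. Perturbations are arbitrary for the GS. For DMs and
vortices, they are restricted to the mode's symmetry class.

\subsection{Self-attraction: the absence of thresholds}

Let $\sigma>0$ and $D=1$. Let $e(P)$ be the infimum of $H$ at power $P$, taken
over all of $X$ for the GS, and over odd pairs for the DM. For a field in the
free component alone,
\begin{equation}
H[0,v]\geq-\gamma\left(\int|v|^{2}dx\right)^{3},\qquad
\gamma_{\rm GS}=\frac{\sigma^{2}}{24},\quad
\gamma_{\rm DM}=\frac{\sigma^{2}}{96}.  \label{free}
\end{equation}
The first constant expresses the fact that the sech-shaped soliton minimizes
the energy at given power \cite{CL}. The second follows by applying the first
to each half of an odd function.

We begin by showing that the coupling always lowers the energy below this
bound. Let $\Phi(x)$ be a soliton of power $P$ placed at $x=L$ or, for the DM,
an odd pair of solitons of powers $P/2$ placed at $x=\pm L$. We cut it off
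smoothly to have support in $L/2<|x|<3L/2$, and normalize it back to power
$P$. Then $H[0,\Phi]+\gamma P^{3}$ is exponentially small in $L$. For
$(u,v)=(\sin\epsilon,\cos\epsilon)\Phi$, Eq.~(\ref{H}) gives
\begin{equation}
H\leq H[0,\Phi]+P\left(\frac{9}{8}L^{2}\epsilon^{2}-2\lambda\epsilon\right)
+O(\epsilon^{2}),  \label{trial}
\end{equation}
uniformly in large $L$. At $\epsilon=\lambda/L^{2}$, the middle term is
$-7\lambda^{2}P/(8L^{2})$, which dominates all corrections. Thus,
\begin{equation}
e(P)<-\gamma P^{3}.  \label{strict}
\end{equation}

Next, any minimizing sequence $\Psi_{j}$ is bounded in $X$, because
$N\leq\mathrm{const}\cdot P^{3/2}\|\partial_{x}\Psi\|_{2}$. Let $\Psi=(u,v)$
be a weak limit, with power $\eta P$, $0\leq\eta\leq 1$. By the Brezis-Lieb
lemma \cite{BL}, $\int(|v_{j}|^{4}-|v|^{4}-|v_{j}-v|^{4})dx\rightarrow 0$, and
the quadratic terms split in the same way. Applying Eq.~(\ref{free}) to
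$v_{j}-v$, we find
\begin{equation}
e(P)\geq H[\Psi]-\gamma(1-\eta)^{3}P^{3}.  \label{split}
\end{equation}
Further, $H[\Psi]\geq\eta e(P)$. This is trivial at $\eta=0$, and otherwise
follows from $e(P)\leq H[\Psi/\sqrt{\eta}]\leq H[\Psi]/\eta$. If $\eta<1$,
these inequalities give $e(P)\geq-\gamma(1-\eta)^{2}P^{3}$, contradicting
Eq.~(\ref{strict}). Hence $\eta=1$, and the subsequence converges in $L^{2}$
and $L^{4}$. Then $\Psi$ is a minimizer, and the convergence of $H$ implies
convergence in $X$.

The GS may be chosen even, as the symmetric decreasing rearrangement does not
increase $H$ \cite{LiebLoss}. The eigenvalue is negative, since
$\mu P=H-\sigma N/2<0$. The convergence of minimizing sequences implies
stability of the set of minimizers, by the argument of Cazenave and Lions
\cite{CL}.

We conclude that, \emph{at $\sigma>0$, the GS and DM exist for all $P>0$,
$\lambda>0$, $g\geq 0$, and $\omega$}. Accordingly, the finite thresholds
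shown for $\sigma>0$ in Figs.~13 and 14 of Ref.~\cite{HM} are not existence
boundaries of the problem on the infinite line. The trial function indicates
the mechanism for the DM: the repulsion between out-of-phase solitons is
exponentially weak, while their attraction to the center is algebraic.

The proof also applies in 2D, at $0\leq g\leq 1$, $\omega>\omega_{0}$, and
$\sigma P<P_{T}$, where $P_{T}\approx 5.85$ is the Townes power. In this case,
the inequality $N\leq(P/P_{T})\|\nabla\Psi\|_{2}^{2}$ \cite{Weinstein} bounds
the minimizing sequences and gives Eq.~(\ref{free}) with $\gamma=0$, while
Eq.~(\ref{strict}) follows from Eq.~(\ref{bottom}). In particular, the 2D GS
exists at any mismatch for all powers below the collapse threshold.

\subsection{Self-repulsion: existence boundaries}

We set $\sigma=-1$. For other $\sigma<0$, $P$ should be replaced below by
$|\sigma|P$. We assume $0\leq g\leq 1$, which includes both cases considered
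in Ref.~\cite{HM}.

\subsubsection{Uniqueness and stability of the families of modes}

Let $G_{\mu}=H-\mu P$, and let $\Psi_{\mu}=(u_{\mu},v_{\mu})$ be a nodeless
mode with profiles $U,V$ and any real eigenvalue $\mu$. As in the splitting of
the energy used by Lassoued and Mironescu \cite{LM}, we write another pair as
$\Psi=(pu_{\mu},qv_{\mu})$. Multiply the stationary equations by
$(|p|^{2}-1)U$ and $(|q|^{2}-1)V$, and integrate by parts. With
$d_{1}=(|p|^{2}-1)U^{2}$ and $d_{2}=(|q|^{2}-1)V^{2}$, the result is
\begin{equation}
G_{\mu}[\Psi]-G_{\mu}[\Psi_{\mu}]\geq\frac{1}{2}\int\left[U^{2}|\nabla p|^{2}
+V^{2}|\nabla q|^{2}+2\lambda UV|p-q|^{2}
+d_{1}^{2}+d_{2}^{2}+2gd_{1}d_{2}\right]d\mathbf{r}.  \label{ident}
\end{equation}
Here $\Psi$ is arbitrary for the GS, and belongs to the same class for a DM or
vortex. The calculation gives equality for smooth $\Psi$ with compact support
(avoiding the origin, for DMs and vortices). The inequality for other $\Psi$
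follows by density and Fatou's lemma.

The integrand is nonnegative, and it vanishes identically only if $p=q$ is a
constant of modulus $1$. Thus, a nodeless mode is the unique minimizer of
$G_{\mu}$, up to a phase. At $\mu>0$ there is no minimizer, as
$G_{\mu}\rightarrow-\infty$ for an expanding plateau with $u=0$,
$|v|^{2}=\mu$. By Eq.~(\ref{bottom}), the only minimizer is zero if
$\omega\leq\omega_{0}$ and $\mu\leq 0$, or if $\omega>\omega_{0}$ and
$\mu\leq\mu_{0}$. Hence nodeless modes require
\begin{equation}
\omega>\omega_{0},\qquad\mu_{0}<\mu\leq 0,  \label{band}
\end{equation}
with $\omega_{0}$ given by Eqs.~(\ref{exact}), (\ref{even}), and
(\ref{super}). We assume $\omega>\omega_{0}$ from now on.

To construct the modes at $\mu<0$, we use
$2\lambda|uv|\leq|\mu||v|^{2}/2+2\lambda^{2}|u|^{2}/|\mu|$ and, for any
constant $C$, $(r^{2}/4-C)|u|^{2}+|u|^{4}/2\geq-(C-r^{2}/4)_{+}^{2}/2$, where
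$(\cdot)_{+}$ is the positive part. These inequalities show that $G_{\mu}$ is
bounded from below and controls the norm in $X$. Apart from terms that
converge along weakly convergent sequences, $G_{\mu}$ is the sum of an
equivalent squared norm in $X$ and $\frac{1}{2}\int|v|^{4}d\mathbf{r}$. Both
are weakly lower semicontinuous. Therefore, every minimizing sequence has a
subsequence converging strongly to a minimizer. At $\mu_{0}<\mu<0$ the
minimizer is nonzero, as a small multiple of the linear mode makes $G_{\mu}$
negative. So $\Psi_{\mu}$ exists. It is stable, with the conserved quantity
$G_{\mu}$ serving as a Lyapunov functional.

For $\mu\neq\mu^{\prime}$, the sum of the inequalities
$G_{\mu}[\Psi_{\mu}]<G_{\mu}[\Psi_{\mu^{\prime}}]$ and
$G_{\mu^{\prime}}[\Psi_{\mu^{\prime}}]<G_{\mu^{\prime}}[\Psi_{\mu}]$ yields
\begin{equation}
(\mu^{\prime}-\mu)\left[P(\mu^{\prime})-P(\mu)\right]>0.  \label{VK}
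\end{equation}
This is the anti-Vakhitov-Kolokolov monotonicity for the entire family. In
Ref.~\cite{HM} it was obtained near the edge of the band, within TFA. If
$\mu_{j}\rightarrow\mu\in[\mu_{0},0)$, the powers $P(\mu_{j})$ are bounded,
hence $\Psi_{\mu_{j}}$ is a minimizing sequence for $G_{\mu}$. It follows that
$P(\mu)$ grows continuously from $P(\mu_{0})=0$ to a limit
\begin{equation}
P_{\max}\equiv\lim_{\mu\rightarrow-0}P(\mu)\leq\infty.  \label{Pmax}
\end{equation}

Suppose that $P_{\max}<\infty$. Since
$H[\Psi_{\mu}]\leq G_{\mu}[\Psi_{\mu}]\leq G_{\mu}[\Psi]$ for any $\Psi$ in
the class, the modes stay bounded in $X$ at $\mu\rightarrow-0$, and their weak
limit minimizes $H$. The limit is nonzero, as $\inf H<0$. It is thus a
nodeless mode with $\mu=0$. Its power is $P_{\max}$, by Fatou's lemma and
Eq.~(\ref{VK}). Conversely, Eq.~(\ref{VK}) shows that a mode with $\mu=0$ can
exist only if $P_{\max}<\infty$. Hence \emph{the class contains exactly one
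nodeless mode for each finite power $0<P\leq P_{\max}$, and none at
$P>P_{\max}$}.

\subsubsection{Bounds on the profiles}

To find out whether $P_{\max}$ is finite, we need a comparison principle,
which we derive by the method of Brezis and Oswald \cite{BO}. For a given
mode, and for positive functions $\phi(r)$, $\psi(r)$, define
\begin{eqnarray}
\mathcal{L}_{1}&=&-\frac{1}{2}\nabla^{2}\phi+\left(\frac{r^{2}}{2}-\omega-\mu
+\frac{S^{2}}{2r^{2}}+gV^{2}\right)\phi+\phi^{3}-\lambda\psi,  \notag\\
\mathcal{L}_{2}&=&-\frac{1}{2}\nabla^{2}\psi+\left(-\mu+\frac{S^{2}}{2r^{2}}
+gU^{2}\right)\psi+\psi^{3}-\lambda\phi,  \label{L}
\end{eqnarray}
with $S=0$ in 1D. We call $(\phi_{+},\psi_{+})$ an upper solution if
$\mathcal{L}_{1,2}\geq 0$. We call $(\phi_{-},\psi_{-})$ a lower solution if
$\mathcal{L}_{1,2}\leq 0$ and it vanishes at infinity. The mode $(U,V)$ itself
is of both types.

Let two such solutions be given at $r\geq r_{0}$, with $\phi_{-}\leq\phi_{+}$
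and $\psi_{-}\leq\psi_{+}$ at $r=r_{0}$. The ratios $p=\phi_{-}/\phi_{+}$ and
$q=\psi_{-}/\psi_{+}$ obey
\begin{equation}
-\frac{1}{2}\nabla\cdot\left(\phi_{+}^{2}\nabla p\right)
+\phi_{+}^{4}p(p^{2}-1)+\lambda\phi_{+}\psi_{+}(p-q)\leq 0,  \label{pq}
\end{equation}
and the same inequality with $(p,\phi)\leftrightarrow(q,\psi)$. Let $\chi$ be
a cutoff falling from $1$ to $0$ in $L<r<2L$. We multiply the inequalities by
$\chi^{2}(p-1)_{+}$ and $\chi^{2}(q-1)_{+}$, add, and integrate. The coupling
term is nonnegative, hence
\begin{equation}
\int\chi^{2}\left[\phi_{+}^{4}p(p+1)(p-1)_{+}^{2}
+\psi_{+}^{4}q(q+1)(q-1)_{+}^{2}\right]d\mathbf{r}
\leq\frac{1}{2}\int|\nabla\chi|^{2}\left(\phi_{-}^{2}+\psi_{-}^{2}\right)
d\mathbf{r}.  \label{comp}
\end{equation}
For $D\leq 2$ the right-hand side vanishes at $L\rightarrow\infty$. Therefore,
$\phi_{-}\leq\phi_{+}$ and $\psi_{-}\leq\psi_{+}$ at all $r\geq r_{0}$. The
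conclusion holds with $r_{0}=0$, without any assumed ordering, if both pairs
are smooth and positive at the center, or both are DMs. In these cases the
boundary term vanishes anyway.

The simplest upper solution is a constant. It gives $U,V\leq M$, with
$M^{2}=\lambda+\omega_{+}$. Next, let $\zeta=r-R>0$, $\psi_{+}=c/\zeta$, and
$\phi_{+}=2\lambda c/\zeta^{3}$, where
\begin{equation}
c=\sqrt{1+2\lambda^{2}},\qquad R=\sqrt{2\omega_{+}+6/\lambda}.  \label{cR}
\end{equation}
Dropping nonnegative terms, we find
$\mathcal{L}_{2}\geq c(c^{2}-1-2\lambda^{2})/\zeta^{3}=0$, and
\begin{equation*}
\frac{\mathcal{L}_{1}}{\phi_{+}}\geq\frac{R^{2}}{2}-\omega-\frac{6}{\zeta^{2}}
+\frac{4\lambda^{2}c^{2}}{\zeta^{6}}
\geq\frac{3}{\lambda}-\frac{2\sqrt{2}}{\lambda c}>0.
\end{equation*}
This pair diverges at $r\rightarrow R$. Hence all nodeless modes, in 1D and
2D, satisfy
\begin{equation}
V\leq\frac{c}{r-R},\qquad U\leq\frac{2\lambda c}{(r-R)^{3}}\qquad(r>R).
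\label{upper}
\end{equation}

\subsubsection{The largest power of the GS and DM in 1D}

In 1D, bounds (\ref{upper}) are square-integrable at infinity and do not
depend on $\mu$. Together with $U,V\leq M$, they show that \emph{$P_{\max}$ is
always finite}.

These bounds are asymptotically exact for the limit mode, with $\mu=0$. To see
this, take any $0<c_{1}<c$, and set $\zeta=x+L$,
$\psi_{-}=c_{1}(1+x^{-3})/\zeta$, $\phi_{-}=2\lambda c_{1}/\zeta^{3}$. At
$x\geq 1$,
\begin{equation*}
\mathcal{L}_{2}\leq\frac{c_{1}}{\zeta^{3}}
\left[c_{1}^{2}(1+x^{-3})^{3}-c^{2}\right]
+\frac{c_{1}}{\zeta}\left(2U^{2}-\frac{6}{x^{5}}\right),\qquad
\frac{\mathcal{L}_{1}}{\phi_{-}}\leq-\frac{L^{2}}{2}-\omega+M^{2}+\phi_{-}^{2}.
\end{equation*}
As $U^{2}=O(x^{-6})$, the first expression is negative beyond some $x_{0}$
which does not depend on $L$. We then take $L$ so large that the second one is
negative too, and the pair lies below $(U,V)$ at $x_{0}$. Since $c_{1}$ may be
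arbitrarily close to $c$, the tails of the limit mode are
\begin{equation}
|V|\simeq\frac{\sqrt{1+2\lambda^{2}}}{|x|},\qquad
|U|\simeq\frac{2\lambda\sqrt{1+2\lambda^{2}}}{|x|^{3}}\qquad
(|x|\rightarrow\infty),  \label{tail}
\end{equation}
irrespective of $\omega$, $g$, and the parity.

At $\omega\leq-2$, an upper solution on the whole line is
$\psi_{+}=c(x^{2}+|\omega|)^{-1/2}$,
$\phi_{+}=2\lambda c(x^{2}+|\omega|)^{-3/2}$. Indeed, it gives
$\mathcal{L}_{2}\geq(3c/2)|\omega|(x^{2}+|\omega|)^{-5/2}$ and
$\mathcal{L}_{1}/\phi_{+}\geq|\omega|/2-6/(5|\omega|)>0$. Integration yields
\begin{equation}
P_{\max}\leq\frac{\pi(1+2\lambda^{2})}{\sqrt{|\omega|}}
\left(1+\frac{3\lambda^{2}}{2\omega^{2}}\right),\qquad\omega\leq-2.
\label{Pbound}
\end{equation}
In the opposite limit, $\omega\rightarrow+\infty$, an HO eigenmode with an
optimized amplitude in the $u$ component gives
$\min H\leq-\mathrm{const}\cdot\omega^{2}$. As
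$\min H\geq-(\omega+\lambda)P_{\max}$, we have $P_{\max}\rightarrow\infty$.

Finally, at $g=0$ the limit mode is a lower solution for any larger $\omega$
or $\lambda$, so $P_{\max}$ does not decrease with these parameters. Thus, at
$g=0$ and a given power, the repulsion sets a single finite threshold,
\begin{equation}
\omega_{\rm thr}=\inf\left\{\omega:P_{\max}(\lambda,\omega)\geq P\right\},
\label{nlthr}
\end{equation}
even when the linear mode has none.

\subsubsection{The Thomas-Fermi limit of the existence boundary}

Let $D=1$, $g=0$, and $\lambda\rightarrow\infty$, with $w=\omega/\lambda$
bounded. After the substitution $x=\sqrt{\lambda}\,\xi$,
$\{U,V\}=\sqrt{\lambda}\{\tilde{U},\tilde{V}\}$, the limit mode minimizes
\begin{equation}
\int\left[\frac{\tilde{U}_{\xi}^{2}+\tilde{V}_{\xi}^{2}}{2\lambda^{2}}
+\left(\frac{\xi^{2}}{2}-w\right)\tilde{U}^{2}-2\tilde{U}\tilde{V}
+\frac{\tilde{U}^{4}+\tilde{V}^{4}}{2}\right]d\xi.  \label{scaled}
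\end{equation}
Without the derivatives, the minimum is attained on the TFA profile of
Ref.~\cite{HM}, taken at $\mu=0$:
\begin{equation}
\tilde{V}^{2}=T,\qquad\tilde{U}^{2}=T^{3},\qquad\xi^{2}/2=w+T^{-1}-T^{3}.
\label{TF}
\end{equation}
It is smooth and positive, with $T\simeq 2/\xi^{2}$ at infinity, hence it
belongs to $X$.

We use this profile as a trial function, multiplying it by
$\tanh(\lambda\xi)$ for the DM. The result exceeds the derivative-free minimum
by $O(1/\lambda)$. On the other hand, the algebra leading to
Eq.~(\ref{ident}) shows that the excess for the true mode is at least
$\frac{1}{2}\int[(\tilde{U}^{2}-T^{3})^{2}+(\tilde{V}^{2}-T)^{2}]d\xi$.
Therefore, the densities converge to those of Eq.~(\ref{TF}) in $L^{2}$, hence
in $L^{1}$ on bounded intervals. By Eq.~(\ref{upper}), their tails are
$O(\xi^{-2})$ uniformly in $\lambda$, so the total power converges as well.
Integrating $\int(T+T^{3})d\xi$ by parts, we obtain, for both the GS and DM,
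\begin{equation}
P_{\max}=\lambda^{3/2}\left[2\sqrt{2}\int_{0}^{\infty}(1+3T^{2})
\sqrt{\left(\frac{\omega}{\lambda}+\frac{1}{T}-T^{3}\right)_{+}}\,dT
+o(1)\right].  \label{PTF}
\end{equation}
At fixed $\omega$, the coefficient reduces to beta functions,
$[\mathrm{B}(1/8,3/2)+3\mathrm{B}(5/8,3/2)]/\sqrt{2}\approx 7.81$.

\subsubsection{Two-dimensional GS and vortex modes}

First, let $S^{2}>1+4\lambda^{2}$. Choose $m>1$ and $\beta>2\lambda$ such that
$S^{2}\geq m^{2}+2\lambda\beta$, and set $\psi_{+}=Kr^{-m}$,
$\phi_{+}=\beta r^{-2}\psi_{+}$. Dropping nonnegative terms, we find
\begin{equation*}
\mathcal{L}_{2}\geq\frac{S^{2}-m^{2}-2\lambda\beta}{2r^{2}}\psi_{+}\geq 0,
\qquad
\mathcal{L}_{1}\geq\left[\frac{\beta}{2}-\lambda+O(r^{-2})\right]\psi_{+}.
\end{equation*}
This is an upper solution beyond some $r_{0}$ which does not depend on $K$ and
$\mu$. With $K$ such that $\phi_{+},\psi_{+}\geq M$ at $r_{0}$, it is a
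square-integrable bound for the whole family. Hence $P_{\max}<\infty$.

Now let $S^{2}\leq 1+4\lambda^{2}$. Assume that $P_{\max}<\infty$, so that the
mode with $\mu=0$ exists. Take $\psi_{-}=\epsilon/(r\sqrt{\ln r})$ and
$\phi_{-}=2\lambda(r^{-2}-r^{-3})\psi_{-}$, with $0<\epsilon\leq 1/2$. Using
Eq.~(\ref{upper}) for the terms $\sim g$, we obtain
\begin{equation*}
\mathcal{L}_{1}=\lambda\psi_{-}\left[-\frac{1}{r}+O(r^{-2})\right],\qquad
\mathcal{L}_{2}\leq\frac{\psi_{-}}{2r^{2}}\left[S^{2}-1-4\lambda^{2}
-\frac{1-2\epsilon^{2}}{\ln r}+O(r^{-1})\right].
\end{equation*}
Both expressions are negative beyond some $r_{0}$ which does not depend on
$\epsilon$. For small $\epsilon$ the pair lies below the mode at $r_{0}$,
hence $V\geq\psi_{-}$ at $r\geq r_{0}$. The power then diverges at least as
$\int dr/(r\ln r)$, which is a contradiction. Thus, in 2D,
\begin{equation}
P_{\max}=\infty\quad\text{if and only if}\quad S^{2}\leq 1+4\lambda^{2}.
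\label{2D}
\end{equation}

In particular, a stable 2D GS exists at any power, mismatch, and coupling. The
vortex with $S=1$ exists at any power precisely when it exists in the linear
system: at $\omega>1+\sqrt{1-4\lambda^{2}}$ for $\lambda\leq 1/2$, and at all
$\omega$ for $\lambda>1/2$.

\section{Conclusion}

We have determined which confined modes exist when a field held by the HO
(harmonic-oscillator) potential is uniformly coupled to a free one. In the
linear system, Eqs.~(\ref{exact}), (\ref{even}), and (\ref{super}) give the
thresholds of all bound states below the continuum, at every coupling
strength. The GS (ground state) always exists. The threshold of the DM (dipole
mode) decreases from $3/2$ to $1$ as $\lambda$ grows to $1/4$, and then
disappears. Above the critical coupling the discrete spectrum is infinite, and
it accumulates according to Eq.~(\ref{tower}).

In the nonlinear 1D system, self-attraction supports the GS and DM at all
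powers and mismatches. Under self-repulsion, each nodeless linear mode gives
rise to a unique family, and there are no other nodeless modes. The 1D
families terminate at a finite power, with tails (\ref{tail}), while in 2D the
termination is decided by criterion (\ref{2D}). The largest power in 1D has
been calculated at $\lambda\rightarrow\infty$, where TFA (Thomas-Fermi
approximation) becomes exact. At finite $\lambda$ we have characterized and
bounded it, but have not found it in closed form.

It remains to study nonlinear modes with additional nodes, including those
embedded in the continuum, and the stability of DMs and vortices against
perturbations that break their symmetry. The dynamics of the system with both
components trapped, which was also considered in Ref.~\cite{HM}, is not
addressed here.

\end{document}
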